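# ON THE MAGNETO-ROTON MINIMUM OF THE COLLECTIVE MODE AT 1/3 FILLING FACTOR

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The mean excitation energy $\Delta(k)$ of the density mode at filling 1/3 is studied for Haldane's short-range interaction, using the exact ground state in the thermodynamic limit. We prove that $\Delta(k)$ has a magneto-roton minimum at a finite nonzero wave number. In units of the pair energy, $\Delta(0)>4/5$ and $\Delta(\infty)=2$, while the minimum lies between $1/5$ and $5/6$ and is smaller than $\Delta(0)/2$. It follows that at long wavelength there are exact levels a finite distance below the single-mode energy. The proof uses the recently established spectral gap and needs no numerical data on the structure factor. The Coulomb interaction is not covered.

## 1 Introduction

Pérez Martínez, Cabo and Guerra [1] solved numerically the Bethe-Salpeter equation around the Hartree-Fock composite fermion state at $\nu=1/3$. They recovered Kohn's theorem but found no roton minimum. The frequency instead became imaginary for $1.25\lesssim k\lesssim1.9$, in units of the inverse magnetic length of the electrons. They asked whether this behaviour is due to the mean field approximation.

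The accepted picture goes back to Girvin, MacDonald and Platzman (GMP) [2]. They evaluated the Feynman-Bijl energy $\Delta(k)$ from a fit to Monte Carlo data for the Laughlin state [3] and found a minimum. They also suggested that at $k=0$ a pair of rotons may lie below the single mode. Exact diagonalizations and composite fermion trial states support both conclusions [4,5]. This evidence is numerical.

The strongest rigorous result is the spectral gap for Haldane's interaction [6]. It was proved by OpenAI [7] and, by another method, by Scheer and Khalaf [8]. Gao [9] raised the bound to 1/5. The gap excludes an instability in this model, but it does not determine the shape of the dispersion. To our knowledge, neither the roton minimum nor the two-roton statement has been proved before.

Here both are proved for Haldane's interaction. The new steps are a set of inequalities for the pair amplitudes of the Laughlin state, obtained from its three- and four-particle correlations, and their use to bound $\Delta(k)/\Delta(0)$. Constraining quantum Hall correlations by positivity is also the idea behind the numerical bootstrap [10]. We need two auxiliary facts, exponential clustering and the compressibility sum rule. They are derived by the known methods of [11] and [12].

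Section 2 recalls the model and the gap theorem. Section 3 expresses $\Delta(k)$ through the pair amplitudes and bounds them. The theorem is stated and proved in Section 4. The appendices contain the auxiliary facts and the explicit coefficients.

## 2 Review

Consider $N$ electrons in the lowest Landau level of a sphere with $Q=3(N-1)$ flux quanta. The magnetic length is 1, so the radius is $R=\sqrt{Q/2}$. We use the stereographic coordinate with $|z|=\sqrt Q\tan(\theta/2)$ and the invariant measure

$$d\sigma=(1+|z|^2/Q)^{-2}\,d^2z/\pi ,$$

of total mass $Q$. The normalized orbitals are $e_j\propto z^j(1+|z|^2/Q)^{-Q/2}$, with annihilation operators $c_j$ and occupations $n_j$. A rotation taking $0$ to $w$ carries them into $e_j^w$ and $c_j(w)$.

Haldane's Hamiltonian assigns energy one to each pair of relative angular momentum one. Such pairs form a multiplet of dimension $2Q-1$ which contains $e_0\wedge e_1$. Schur's lemma therefore gives

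$$H=\sum_{i<j}P^{(1)}_{ij}=\Big(2-\frac1Q\Big)\int B(w)^\dagger B(w)\,d\sigma(w),\qquad B(w)=c_1(w)c_0(w).\tag{1}$$

The normalized Laughlin state $\Psi$ has polynomial part $\prod_{i<j}(z_i-z_j)^3$ and corresponds to one filled composite fermion level [3]. It is rotation invariant, and $B(w)\Psi=0$. Brackets denote expectations in $\Psi$. We use the following result.

**Gap theorem** ([7]; with this constant, [9], Corollary 1.2). For all sufficiently large $N$, on the $N$-particle space,

$$H\ \ge\ \tfrac15\,\big(1-|\Psi\rangle\langle\Psi|\big).\tag{2}$$

The value 1/5 matters only for our lower bound on the roton energy. Any positive constant would suffice elsewhere.

The projected density is $\rho(w)=c_0(w)^\dagger c_0(w)$, and $\delta\rho=\rho-\langle\rho\rangle$. Let $\rho_{LM}=\int Y_{LM}\,\delta\rho\,d\sigma$, with the spherical harmonics normalized in $L^2(d\sigma)$. Define

$$S_N(L)=3\|\rho_{LM}\Psi\|^2,\qquad F_N(L)=3\langle\rho_{LM}^\dagger H\rho_{LM}\rangle,\qquad \Delta_N(L)=\frac{F_N(L)}{S_N(L)},\tag{3}$$

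the last whenever $S_N(L)>0$. Thus $\Delta_N(L)$ is the exact mean frequency of the projected dynamic structure factor. It is also the energy of the GMP trial state. It bounds from above the lowest positive eigenvalue of angular momentum $L$, which we call $E_N(L)$. By the addition theorem,

$$S_N(L)=3\!\int\! P_L(\cos\theta)\langle\delta\rho(z)\delta\rho(0)\rangle\,d\sigma,\qquad F_N(L)=3\!\int\! P_L(\cos\theta)\langle\rho(z)H\rho(0)\rangle\,d\sigma .\tag{4}$$

Every sequence of sizes $N\to\infty$ has a subsequence along which the expectations of all fixed monomials in the $c_j,c_j^\dagger$ converge. We call the resulting state a *thermodynamic limit*. Our statements hold for every such limit, so uniqueness is not needed.

The orbitals $e_j^w$ converge in norm to their planar counterparts. The limit state is invariant under rotations and magnetic translations, and its one-body density matrix is $\nu=1/3$ times the identity. In the plane we write $dz=d^2z/\pi$, and $r=\sqrt2|z|$ is the distance from the origin.

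## 3 Scheme of Calculation

By Appendix A.a, both correlation functions in (4) decay exponentially, uniformly in $N$. If $L/R\to k$, then $P_L(\cos\theta)\to J_0(kr)$. Dominated convergence gives $S_N(L)\to S(k)$ and $F_N(L)\to F(k)$, where $S$ and $F$ are the corresponding planar Fourier transforms. They are smooth and nonnegative. The dispersion to be studied is

$$\Delta(k)=F(k)/S(k).$$

**Pair amplitudes.** Let $\Gamma_p$ be the $p$-body density matrix of the limit state, acting on antisymmetric polynomials. Its diagonal elements in the Slater basis are $\langle n_{j_1}\cdots n_{j_p}\rangle$. It inherits two properties from the sphere.

- It preserves the degree and commutes with $\sum z_i$ and $\sum\partial_i$. These are the limits of the ladder operators of the total angular momentum divided by $\sqrt Q$.
- Its range consists of multiples of $\prod_{i<j\le p}(z_i-z_j)^3$.

Hence $\Gamma_2$ is diagonal in the states $(z_1-z_2)^\ell(z_1+z_2)^M$, with an eigenvalue independent of $M$. Write this eigenvalue as $\nu^2A_\ell$. Then $A_\ell\ge0$ and $A_1=0$. Throughout, $\ell$ is odd.

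Expanding a pair of coherent states in this basis gives

$$\langle c_0^\dagger(w)c_0^\dagger(-w)c_0(-w')c_0(w')\rangle=2\nu^2e^{-|w|^2-|w'|^2}\sum_\ell A_\ell\frac{(2\bar ww')^\ell}{\ell!}.\tag{5}$$

Appendix A.b shows that $\sum_\ell|A_\ell-1|<\infty$.

For $w=w'=z/2$, expression (5) is the pair density at separation $z$, which we write as $\nu^2+u(z)$. Normal ordering gives $\langle\delta\rho(z)\delta\rho(0)\rangle=u(z)+\nu e^{-|z|^2}$. Put $y=k^2$ and use the formula

$$\int_0^\infty e^{-X}X^\ell J_0(2\sqrt{yX})\,dX=\ell!\,e^{-y}\mathcal L_\ell(y)$$

for the Laguerre polynomials. The result is the expansion used by GMP,

$$S(k)=\frac23e^{-y/2}+\frac43e^{-y}\sum_{\ell\ge1}(A_\ell-1)\mathcal L_\ell(y).\tag{6}$$

Next, $B(w)\Psi=0$ and translation invariance turn (1) and (4) into

$$F(k)=6\langle T_k^\dagger T_k\rangle,\qquad T_k=\int e^{i\mathbf k\cdot\mathbf r}\,[B(0),\rho(z)]\,dz .$$

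The operator $T_k$ is the annihilation operator of the pair state

$$e^{-y/4}\big(e^{-i\mathbf k\cdot\mathbf R_1}+e^{-i\mathbf k\cdot\mathbf R_2}\big)\,e_0\wedge e_1,$$

where the $\mathbf R_i$ are guiding centers. The bracket is a unitary displacement of the center of mass times $D(\alpha)+D(-\alpha)$. Here $D$ displaces the relative oscillator and $|\alpha|^2=\xi=y/4$. The two terms have equal matrix elements between odd states, so

$$F(k)=\frac83e^{-y/2}\sum_{\ell\ge3}A_\ell\,\pi_\ell(\xi),\qquad \pi_\ell(\xi)=|\langle\ell|D(\alpha)|1\rangle|^2=\frac{\xi^{\ell-1}(\ell-\xi)^2e^{-\xi}}{\ell!}.\tag{7}$$

At small $k$,

$$S(k)=\tfrac14k^4+O(k^6),\qquad F(k)=\tfrac14A_3k^4+O(k^6).\tag{8}$$

The second relation is read off from (7). The first is the compressibility sum rule, proved in Appendix A.c. Long-wavelength formulas of this kind appear in [2,13], where screening or incompressibility is assumed.

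**Inequalities for the amplitudes.** The commuting occupations $n_j$ can be regarded as random variables with values 0 and 1 and mean 1/3. Since $\Gamma_p$ vanishes below degree $3p(p-1)/2$, the labels of three occupied orbitals add up to at least 9. Those of four occupied orbitals add up to at least 18.

Put $p_{ij}=9\langle n_in_j\rangle$ and $p_{ijk}=9\langle n_in_jn_k\rangle$. The values needed are computed in Appendix B.

If $m$ out of four given orbitals are occupied, the number of occupied pairs is $m(m-1)/2\ge m-1$. Since $\langle m\rangle=4/3$, the six corresponding $p_{ij}$ add up to at least 3. This is Yamada's condition [14]. For the sets $\{0,1,2,3\}$ and $\{0,1,3,4\}$ it reads

$$14A_3+5A_5\ge24,\qquad 97A_3+35A_5+35A_7\ge192.\tag{9}$$

If orbital 1 is occupied, at most one of 2, 3, 4 is occupied. Thus $p_{12}+p_{13}+p_{14}\le3$, that is,

$$22A_3+5A_5\le48.\tag{10}$$

If 0 and 4 are occupied, at most one of 5, 6, 7 is occupied. Thus $p_{045}+p_{046}+p_{047}\le p_{04}$. In terms of $\tau=p_{036}$, Appendix B.b gives

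$$\Big(6+\frac{16}3+\frac{14}9\Big)\tau\le\frac{A_3}2,\qquad\text{so that}\qquad p_{234}=15\tau\le\frac{135}{232}A_3 .$$

The triples $\{1,2,3\}$ and $\{1,2,4\}$ are excluded, so $p_{12}+p_{23}+p_{24}\le3+p_{234}$. Therefore

$$\frac{11}8A_3+\frac{15}{16}A_5\le3+\frac{135}{232}A_3 .$$

This says $A_5\le\frac{16}5-\frac{368}{435}A_3$, which we weaken to

$$A_5\le\frac{16}5-\frac56A_3.\tag{11}$$

Substituting (11) into (9), and using (10), we obtain

$$\frac{48}{59}\le A_3\le\frac{24}{11},\qquad A_7\ge\frac{16}7-\frac{407}{210}A_3\ge2.28-1.94A_3.\tag{12}$$

**Averages over the wave number.** For a weight $W(y)\ge0$ define

$$\mathcal S[W]=\frac34\int_0^\infty WS\,dy,\qquad \mathcal F[W]=\frac34\int_0^\infty WF\,dy .$$

Since $|\mathcal L_\ell(y)|\le e^{y/2}$, the series (6) can be integrated term by term. So can the positive series (7). For $W=e^{-\lambda y}$ with $\lambda\ge0$ one finds

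$$\mathcal S[W]=\beta+\sum_{\ell\ge3}b_\ell A_\ell,\qquad \mathcal F[W]=\sum_{\ell\ge3}a_\ell A_\ell,\tag{13}$$

where

$$\beta=\frac{1-\lambda}{1+2\lambda},\qquad b_\ell=\frac{\lambda^\ell}{(1+\lambda)^{\ell+1}},\qquad a_\ell=\frac{8\,[\,\ell(2+4\lambda)^2+1\,]}{(3+4\lambda)^{\ell+2}}.\tag{14}$$

For $W=y^2e^{-\lambda y}$ the coefficients are the second derivatives of (14) with respect to $\lambda$.

In particular $\mathcal S[e^{-\lambda y}]=1-3\lambda+6\lambda^2+O(\lambda^3)$. So $\frac34S\,dy$ is a probability measure with mean 3 and variance 3, and Chebyshev's inequality gives

$$\frac34\int_9^\infty S\,dy\le\frac1{12}.\tag{15}$$

## 4 Results and discussion

**Theorem.** *In every thermodynamic limit, $\Delta(k)$ extends to a continuous function on $[0,\infty)$ with the following properties.*

*(i) $\Delta(0)=A_3$ lies in $[48/59,\,24/11]$, and $\Delta(k)\to2$ as $k\to\infty$.*

*(ii) $\Delta$ attains its absolute minimum $\Delta_r$ at some $k_r$ with $0<k_r<\infty$, and*

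$$\frac15\le\Delta_r<\frac56,\qquad \Delta_r<\frac12\Delta(0).\tag{16}$$

*The inequality $\Delta(k)<\Delta(0)/2$ already holds for some $k<3$.*

*(iii) For each fixed $L\ge2$, along the sizes which define the limit,*

$$\limsup E_N(L)\ \le\ 2\Delta_r\ <\ \Delta(0)=\lim\Delta_N(L).\tag{17}$$

*Proof of (i).* By (7) and $A_\ell\to1$, we have $F(k)>0$ for $k>0$. Schwarz's inequality gives

$$F_N(L)^2\le3S_N(L)\,\|[H,\rho_{LM}]\Psi\|^2 .$$

The last norm is bounded uniformly in $N$ and $L$ by Appendix A.a. Hence $S(k)>0$ for $k>0$, and $\Delta$ is continuous there. Its limit at $k=0$ and the stated bounds follow from (8) and (12).

As $k\to\infty$, dominated convergence in (6) gives $e^{y/2}S\to2/3$. In (7), each $\pi_\ell$ tends to zero, while the sum over all odd $\ell$ is

$$\sum_\ell\pi_\ell=\tfrac12\big[1+(1-4\xi)e^{-2\xi}\big]\to\tfrac12 .$$

Since $A_\ell\to1$, it follows that $e^{y/2}F\to4/3$. Thus $\Delta\to2$.

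*Proof of (ii).* Put $x=A_3=\Delta(0)$ and

$$\Phi[W]=\frac x2\,\mathcal S[W]-\mathcal F[W]=\frac{x\beta}2+\sum_{\ell\ge3}\Big(\frac x2b_\ell-a_\ell\Big)A_\ell .$$

We find a weight for which $\Phi$ is positive even after the region $y>9$ is removed. The coefficients are listed in Appendix B.c. By (12), $x>0.8$.

Suppose first that $0.8\le x\le1.3$, and take $W=y^2e^{-y}$. The terms with $\ell\ge9$ are nonnegative, so

$$\Phi\ge0.0599\,x-\frac{x^2}{32}-\Big(0.0151-\frac x{256}\Big)A_5+0.005A_7 .$$

Inserting (11) gives

$$\Phi\ge q(x)+0.005A_7,\qquad q(x)=-0.0484+0.0849\,x-0.0346\,x^2 .$$

On $[1,1.3]$ the concave function $q$ has end values $0.0019$ and $0.003496$. On $[0.8,1]$ we also use (12). There the concave function $q(x)+0.005(2.28-1.94x)$ has end values $0.001016$ and $0.0036$. Hence $\Phi>0.001$ on the whole interval. By (15), the region $y>9$ contributes at most $0.65\cdot81e^{-9}/12<0.0006$.

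Suppose next that $x\ge1.3$, and take $W=e^{-3y/4}$. The terms with $\ell\ge5$ are nonnegative, so

$$\Phi\ge x\Big(\frac1{20}+\frac{54\,x}{2401}-\frac{19}{243}\Big)>0.001\,x .$$

The region $y>9$ contributes at most $x\,e^{-27/4}/24<0.0001\,x$.

In both cases $\int_0^9W\,(xS/2-F)\,dy>0$. Therefore $\Delta(k)<x/2$ for some $k$ with $0<k<3$.

Finally, take $W=e^{-y}$. Then $\beta=0$, and

$$\inf_k\Delta(k)\le\frac{\mathcal F[W]}{\mathcal S[W]}\le\max_{\ell\ge3}\frac{a_\ell}{b_\ell}=\frac{13952}{16807}<\frac56 .$$

The infimum is below both $\Delta(0)$ and $\Delta(\infty)$, so it is attained at a finite nonzero $k_r$. The lower bound 1/5 follows from (2), because $\rho_{LM}\Psi\perp\Psi$.

*Proof of (iii).* With $t=\sin^2(\theta/2)$ and $\Lambda=L(L+1)$,

$$P_L(\cos\theta)=1-\Lambda t+\tfrac14\Lambda(\Lambda-2)t^2+O(t^3).$$

The first two terms contribute nothing to (4), since $\rho_{00}\Psi=\rho_{1M}\Psi=0$. Moreover $Qt\to|z|^2$, and the quartic term of $J_0(kr)$ is $k^4|z|^4/16$. The uniform exponential decay and (8) then give

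$$Q^2S_N(L)\to\Lambda(\Lambda-2),\qquad Q^2F_N(L)\to A_3\Lambda(\Lambda-2).$$

Thus $\Delta_N(L)\to\Delta(0)$.

To bound $E_N(L)$ we construct a two-roton state. Choose integers $L_r$ with $L_r/R\to k_r$. Let $\Pi$ be the projection in $L^2(d\sigma)$ onto the harmonics of degree $L_r$, and let $Y$ be multiplication by $P_L(\cos\theta)$. The operator $K=(Y\Pi+\Pi Y)/2$ has a real symmetric kernel, bounded by $(2L_r+1)/Q=O(N^{-1/2})$. Also

$$\operatorname{Tr}K^2=\tfrac12\operatorname{Tr}(\Pi Y^2)+\tfrac12\operatorname{Tr}\big[(\Pi Y\Pi)^2\big]\ge\frac{2L_r+1}{2(2L+1)}\to\infty .$$

Set

$$\mathcal O=\iint K(z,w)\,\delta\rho(z)\delta\rho(w)\,d\sigma(z)\,d\sigma(w),\qquad \Psi'=(\mathcal O-\langle\mathcal O\rangle)\Psi .$$

The operator $\mathcal O$ is Hermitian and transforms like $P_L(\cos\theta)$. So $\Psi'$ has angular momentum $L$ and is orthogonal to $\Psi$.

Expand $\|\Psi'\|^2$ and $\langle\Psi'|H|\Psi'\rangle=\langle\mathcal O[H,\mathcal O]\rangle$ in cumulants. By Appendix A.a, the absolute value of a fourth cumulant has integral $O(N)$. The two factors $K$ reduce its contribution to $O(1)$. The disconnected term $\langle\mathcal O\rangle\langle[H,\mathcal O]\rangle$ vanishes. The remaining pairings give

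$$\|\Psi'\|^2=\tfrac29\operatorname{Tr}(K\hat SK\hat S)+O(1),\qquad \langle\Psi'|H|\Psi'\rangle=\tfrac49\operatorname{Tr}(K\hat SK\hat F)+O(1).$$

Here $\hat S$ and $\hat F$ multiply a harmonic of degree $L'$ by $S_N(L')$ and $F_N(L')$. The operator $K$ involves only degrees with $|L'-L_r|\le L$, where these multipliers tend to $S(k_r)>0$ and $F(k_r)$. Since $\operatorname{Tr}K^2\to\infty$, the mean energy of $\Psi'$ tends to $2F(k_r)/S(k_r)=2\Delta_r$. The variational principle gives (17). ∎

The theorem has a form which does not refer to subsequences. There is an $\varepsilon>0$ such that, for all sufficiently large $N$,

$$\min_LE_N(L)<\tfrac56,\qquad \min_L\Delta_N(L)\le\tfrac12\Delta_N(2)-\varepsilon,\qquad E_N(2)\le\Delta_N(2)-\varepsilon .\tag{18}$$

Otherwise there would be sizes $N\to\infty$ violating (18) with $\varepsilon\to0$. A thermodynamic limit along them would contradict (16) or (17).

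For Haldane's interaction this answers the question raised in [1]. With the exact ground state correlations, the mode softens at finite wave number by more than a factor of two, reaches a positive minimum and rises again. Its weight $k^4/4$ is negligible at small $k$ compared with the inter-level weight $1-e^{-k^2/2}$, as Kohn's theorem requires. The last inequality in (18) confirms the two-roton suggestion of GMP in this model. The $L=2$ single-mode state, now called the graviton, has an energy which stays above the lowest level of its own symmetry sector.

The result has three limitations. The constants are not sharp, since exact diagonalization places the gap near 0.4 (see [9]). The minimum is proved for the mean frequency $\Delta(k)$, and we have not proved that the lower edge of the spectrum is an isolated branch of the same shape. Finally, the argument uses the exact Laughlin ground state, so it does not apply to the Coulomb interaction.

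## Appendix A

The positive constants $C,\kappa,v$ below are independent of $N$ and may change from line to line.

**a. Decay of correlations**

We adapt the arguments of [11]. Let $d(z,w)=R\vartheta$ be the geodesic distance. For $i,j\in\{0,1\}$ the rotation matrix elements satisfy

$$|\langle e_i^z|e_j^w\rangle|\le\big(1+Q\sin^2\tfrac\vartheta2\big)\cos^{Q-2}\tfrac\vartheta2\le Ce^{-2d(z,w)}.\tag{A1}$$

In this appendix a *monomial* is a product of a bounded number of operators $c_j(w)$, $c_j^\dagger(w)$ with $j\in\{0,1\}$. The points $w$ which occur form its support. We claim that number-conserving monomials $X,Y$ with supports a distance $D$ apart obey

$$|\langle XY\rangle-\langle X\rangle\langle Y\rangle|\le Ce^{-\kappa D}.\tag{A2}$$

We may assume $D\ge1$. Let $\Omega$ be the support of $Y$ and $Y(t)=e^{iHt}Ye^{-iHt}$. Let $G_t(z)$ be the largest norm of a commutator of $Y(t)$ with one of the four operators $c_j(z),c_j^\dagger(z)$. By (A1), $G_0(z)\le Ce^{-d(z,\Omega)}$.

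By (1), $[H,c_j(z)]$ is an integral over $w$ of cubic monomials supported at $w$, with coefficients bounded by $Ce^{-2d(z,w)}$. Transferring the time evolution to $c_j(z)$ and using the Leibniz rule gives, for $t\ge0$,

$$G_t(z)\le G_0(z)+C\int_0^t\!ds\int e^{-2d(z,w)}G_s(w)\,d\sigma(w).$$

Negative times are treated in the same way. Gronwall's lemma, applied to $\sup_ze^{d(z,\Omega)}G_t(z)$, yields $G_t(z)\le Ce^{v|t|-d(z,\Omega)}$. Consequently $[X,Y(t)]$ and $[[H,X],Y(t)]$ have norms at most $Ce^{v|t|-D}$. The same bound therefore holds for $\varphi(t)=\langle[X,Y(t)]\rangle$ and for $\varphi'(t)$.

Subtract from $X$ and $Y$ their expectations, and introduce

$$\chi(E)=\frac12+\int\frac{e^{iEt}-1}{2\pi it}\,e^{-t^2/(2D)}dt .$$

This is the distribution function of a centered Gaussian of variance $1/D$. For $E\ge1/5$, both $1-\chi(E)$ and $\chi(-E)$ are at most $e^{-D/50}$. By (2),

$$\langle XY\rangle+O(e^{-D/50})=\langle X\chi(H)Y\rangle-\langle Y\chi(-H)X\rangle=\frac{\varphi(0)}2+\int\frac{\varphi(t)-\varphi(0)}{2\pi it}\,e^{-t^2/(2D)}dt .$$

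For $|t|\le D/(2v)$ use the bound on $\varphi'$. For larger $|t|$ use the boundedness of $\varphi$ and the Gaussian factor. Both parts are exponentially small in $D$, which proves (A2).

A set of $p$ points of diameter $D$ splits into two groups at distance at least $D/(p-1)$. Consider products of the operators $\rho(w)$ at these points, either in a fixed order or normal ordered. By (A1) and (A2), their expectations factorize between the two groups up to $O(e^{-\kappa D})$. A cumulant is a polynomial in such expectations which vanishes under exact factorization. Hence the cumulants are $O(e^{-\kappa D})$.

The same holds if some factors are replaced by $[H,\rho(w)]$. This operator is an integral of monomials supported at $\{w,w'\}$ with coefficients $O(e^{-2d(w,w')})$. The part with $d(w,w')>D/(3p)$ can therefore be dropped with an exponentially small error. In particular, this covers $\langle\rho(z)H\rho(0)\rangle=\langle\delta\rho(z)[H,\rho(0)]\rangle$.

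All these bounds pass to the thermodynamic limit.

**b. The amplitudes at large $\ell$**

Take $|w|=|w'|=\sqrt{\ell/2}$ in (5). Both sides are odd in $w'$, so we may assume $\operatorname{Re}(\bar ww')\ge0$. The sets $\{w,w'\}$ and $\{-w,-w'\}$ are then at least $\sqrt\ell$ apart.

By (A1) and (A2), the left side of (5) differs by $O(e^{-\kappa\sqrt\ell})$ from its Wick contraction. That contraction equals the right side with every amplitude replaced by 1. Extracting the $\ell$-th Fourier coefficient in $\arg w'$ gives

$$|A_\ell-1|\,\frac{\ell^\ell e^{-\ell}}{\ell!}\le Ce^{-\kappa\sqrt\ell}.$$

Thus $|A_\ell-1|\le C\sqrt\ell\,e^{-\kappa\sqrt\ell}$, which is summable.

**c. The compressibility sum rule**

This is the classical plasma argument [12], with its clustering hypothesis supplied by part a.

Let $g_p(z_1,\dots,z_p)=\langle{:}\rho(z_1)\cdots\rho(z_p){:}\rangle$ and let $u_p$ be the corresponding cumulants, so that $u_2=u$. On the sphere, $(1+1/Q)^pg_p$ is the $p$-point density of $|\Psi|^2$ with respect to $d\sigma$. Differentiate its defining integral at $z_1=0$, where the one-body weight is stationary, and use $\int d\sigma(w)/w=0$. Part a allows the passage to the limit. By translation invariance, with $Z=(z_1,\dots,z_p)$,

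$$\frac13\frac{\partial g_p(Z)}{\partial z_1}=\sum_{j=2}^p\frac{g_p(Z)}{z_1-z_j}+\int\frac{g_{p+1}(Z,w)-\nu g_p(Z)}{z_1-w}\,dw.\tag{A3}$$

Take $p=3$ and let $z_1\to\infty$ with $z_2,z_3$ fixed. The derivative of $\rho(z_1)$ is a quadratic monomial with zero expectation, so the left side is exponentially small.

Expand the right side in cumulants. Terms in which $z_1$ shares a cumulant with $z_2$ or $z_3$ are exponentially small. Terms containing $u(z_1-w)$ integrate to zero by isotropy. What remains is

$$\sum_{j=2,3}\frac{g_2(z_2,z_3)}{z_1-z_j}+\int\frac{g_3(z_2,z_3,w)-\nu g_2(z_2,z_3)}{z_1-w}\,dw=O(e^{-\kappa|z_1|}).$$

Multiply by $z_1^m$ and take the contour integral over a circle whose radius tends to infinity. Conservation of the particle number gives $S(0)=0$, that is, $\int u\,dz=-\nu$. With this and the isotropy of $u$ we obtain the multipole sum rules

$$\int w^mu_3(z_2,z_3,w)\,dw=-(z_2^m+z_3^m)\,u(z_2-z_3),\qquad m=0,1,2,\dots\tag{A4}$$

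Now take $p=2$ and $Z=(z,0)$ in (A3). Newton's theorem for the radial function $u$ gives

$$z\,\partial_zu(z)=3u(z)-\int_{|w|>|z|}u(w)\,dw+3\int\frac{z}{z-w}\,u_3(z,0,w)\,dw .$$

Put $U_j=\int|z|^{2j}u\,dz$. Multiplying by $|z|^{2j}$ and integrating yields

$$\frac{U_{j+1}}{j+1}=(j+4)U_j+3I_j,\qquad I_j=\iint\frac{z|z|^{2j}}{z-w}\,u_3(z,0,w)\,dz\,dw.\tag{A5}$$

Symmetrization in $z,w$ and (A4) give $I_0=\frac12\iint u_3=\nu$. Since $U_0=-\nu$, it follows that $U_1=-\nu$. Similarly,

$$I_1=\frac12\iint\Big[\bar z(z+w)+w^2\,\frac{\bar z-\bar w}{z-w}\Big]u_3(z,0,w)\,dz\,dw .$$

By (A4) with $m=0,1$, the first term in the bracket integrates to $-3U_1$. In the second term use $u_3(z,0,w)=u_3(z-w,0,-w)$ and integrate over $w$ at fixed $z-w$. By (A4) with $m=2$, the result is $-U_1$. Hence $I_1=-2U_1$, and (A5) gives $U_2=2\nu$. Finally,

$$S(k)=e^{-k^2/2}+3\Big(U_0-\frac{k^2}2U_1+\frac{k^4}{16}U_2\Big)+O(k^6)=\frac{k^4}4+O(k^6).$$

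## Appendix B

**a. Pair probabilities**

Let $M=i+j$, and let $h_\ell$ be the coefficient of $t^i$ in $(1-t)^\ell(1+t)^{M-\ell}$. Passing to relative and center of mass coordinates gives

$$p_{ij}=\sum_{\ell\le M}\frac{2\,h_\ell^2\;i!\,j!}{2^M\,\ell!\,(M-\ell)!}\,A_\ell .$$

In particular,

$$p_{01}=p_{02}=0,\qquad p_{03}=\tfrac14A_3,\qquad p_{12}=\tfrac34A_3,\qquad p_{04}=p_{13}=\tfrac12A_3,$$

$$p_{14}=\tfrac18A_3+\tfrac5{16}A_5,\qquad p_{23}=\tfrac14A_3+\tfrac58A_5,\qquad p_{24}=\tfrac38A_3+\tfrac5{16}A_5,$$

$$p_{34}=\tfrac1{64}\,(9A_3+15A_5+35A_7).$$

**b. Triple probabilities**

Let $[ijk]$ be the determinant built from the powers $z^i,z^j,z^k$. Its squared norm is proportional to $i!\,j!\,k!$. The three-particle Laughlin polynomial is

$$V=[036]-3[126]-3[045]+6[135]-15[234].$$

The squared norms of its five terms are in the ratio $1:3:6:6:15$, with sum 31.

In degree 9 the range of $\Gamma_3$ is contained in the span of $V$. So $V$ is an eigenvector of $9\Gamma_3$, with eigenvalue $31\tau$ where $\tau=p_{036}$.

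Let $s=z_1+z_2+z_3$. Since $\Gamma_3$ commutes with $s$, the polynomials $sV$ and $s^2V$ are eigenvectors with the same eigenvalue. Their squared norms are $3\|V\|^2$ and $18\|V\|^2$. The coefficient of $[046]$ in $sV$ is $-2$, and that of $[047]$ in $s^2V$ is $-1$. The range of $\Gamma_3$ has no other direction in degree 10. In degree 11 the other eigenvectors contribute nonnegative amounts. Therefore

$$p_{045}=6\tau,\qquad p_{234}=15\tau,$$

$$p_{046}=\frac{4\cdot4!\,6!}{3\cdot3!\,6!}\,\tau=\frac{16}3\tau,\qquad p_{047}\ge\frac{4!\,7!}{18\cdot3!\,6!}\,\tau=\frac{14}9\tau .$$

**c. Coefficients for the three weights**

For $W=y^2e^{-y}$,

$$\beta=\frac49,\qquad b_\ell=\frac{\ell^2-5\ell+2}{2^{\ell+3}},\qquad a_\ell=\frac{128(\ell+1)(36\ell^2-23\ell+6)}{7^{\ell+4}} .$$

| $\ell$ | $b_\ell$ | $a_\ell$ |
|---|---|---|
| 3 | $-1/16$ | $133632/7^7<0.1623$ |
| 5 | $1/128$ | $607488/7^9<0.0151$ |
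| 7 | $1/64$ | $1647616/7^{11}<0.0009$ |

For $\ell\ge9$ one has $b_\ell>0$ and $36\ell^2-23\ell+6\le72(\ell^2-5\ell+2)$. Hence $a_\ell/b_\ell\le1317(\ell+1)(2/7)^{\ell+3}<0.01$.

For $W=e^{-3y/4}$,

$$\beta=\frac1{10},\qquad b_3=\frac{108}{2401},\qquad a_3=\frac{19}{243},\qquad \frac{a_\ell}{b_\ell}=(25\ell+1)\Big(\frac7{18}\Big)^{\ell+1}<\frac12\quad(\ell\ge5).$$

For $W=e^{-y}$,

$$\beta=0,\qquad b_\ell=2^{-\ell-1},\qquad \frac{a_\ell}{b_\ell}=\frac{16}{49}(36\ell+1)\Big(\frac27\Big)^{\ell}.$$

The last ratio decreases for $\ell\ge3$.
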